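# Rigidity of steady pressureless flows in the plane: locally finite energy suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tione proved that every $L^3_{\rm loc}(\mathbb R^2)$ solution of $\operatorname{div}u=0$, $\operatorname{div}(u\otimes u)=0$ is a shear flow, and conjectured that the exponent $3$ is sharp. We prove rigidity in $L^2_{\rm loc}$, the largest Lebesgue class in which the equations make sense, and answer his open question on the disc in the negative. We also classify all solutions locally. For flows with variable density we determine the exact threshold: all entire solutions with $\rho\in L^q_{\rm loc}$ and $\rho|u|^2\in L^r_{\rm loc}$ are shear flows if and only if $r\ge2$ or $1/q+1/r\le1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open. We study distributional solutions of

$$
\operatorname{div}u=0,\qquad \operatorname{div}(u\otimes u)=0, \tag{E}
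$$

and, more generally, of

$$
\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)=0,\qquad \rho\ge0. \tag{P}
$$

For $q,r\in[1,\infty]$, a solution of (P) is *of class $(q,r)$* if $\rho\in L^q_{\rm loc}(\Omega)$ and $\rho|u|^2\in L^r_{\rm loc}(\Omega)$. We set $u=0$ where $\rho=0$. An $L^2_{\rm loc}$ solution of (E) is a solution of (P) of class $(\infty,1)$ with $\rho\equiv1$.

Write $\xi^\perp=(-\xi_2,\xi_1)$. A flow on $\mathbb R^2$ is a *shear flow* if, for some unit vector $e$, both $u$ and $\rho u$ are parallel to $e$ and depend only on $x\cdot e^\perp$. A flow in $\Omega$ satisfies the *slip condition* if

$$
\chi_\Omega\,\rho u\in L^1_{\rm loc}(\mathbb R^2)\quad\text{and}\quad \operatorname{div}(\chi_\Omega\,\rho u)=0\ \text{ in }\mathbb R^2 .
$$

This is the weak form of $u\cdot n=0$ used in [15].

### Previous results

To our knowledge, the best previous results on (E) are those of Tione [15, Theorems A and B]:

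* Every solution in $L^3_{\rm loc}(\mathbb R^2)$ is a shear flow. Every solution in $L^p(\mathbb R^2)$, $2\le p<\infty$, vanishes.
* Let $\Omega$ be a domain such that $\mathbb R^2\setminus\overline\Omega$ has finitely many components and has boundary $\partial\Omega$. If a solution satisfies the slip condition and $\chi_\Omega u\in L^3_{\rm loc}(\mathbb R^2)$, then $\chi_\Omega u$ is a shear flow.
* An $L^3_{\rm loc}$ solution in a domain that is nonzero a.e. is parallel to a fixed vector.

The Open Question in [15] asks whether, for $p<3$, the unit disc carries a nonzero $L^p$ solution satisfying the slip condition. An affirmative answer is conjectured there. Remark 2.1 of [15] asks whether the hypotheses on $\Omega$ can be relaxed.

For (P), rigidity in $\mathbb R^2$ when $r\ge2$ follows from the developability theorem of Kirchheim [9] and Pakzad [13] for $W^{2,2}$ functions with vanishing Hessian determinant. That theorem fails in $W^{2,r}$ for $r<2$, even for convex functions, by an example of Liu and Malý [11].

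### New results

Let $G_i$ be the components of $\mathbb R^2\setminus\overline\Omega$. There may be infinitely many, or none. Our hypothesis on $\Omega$ is

$$
\mathcal H^1\Big(\partial\Omega\setminus\bigcup_i\overline{G_i}\Big)=0. \tag{H}
$$

Under the hypotheses of [15], the set in (H) is empty.

**Theorem 1.** *Let $u\in L^2_{\rm loc}(\Omega;\mathbb R^2)$ solve* (E).

*(a) If $\Omega=\mathbb R^2$, then $u$ is a shear flow.*

*(b) If $\Omega$ satisfies* (H) *and $u$ satisfies the slip condition, then $\chi_\Omega u$ is a shear flow. If in addition $\Omega$ contains no straight line, then $u=0$.*

*(c) If $\Omega$ is connected and $u\ne0$ a.e., then $u$ is parallel to a fixed unit vector $e$, and $\partial_eu=0$.*

The only integrability assumed is what is needed to state the equations and the boundary condition. Part (b) answers the Open Question of [15] in the negative. Section 5 shows that (H) cannot be omitted.

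Theorem 1(a) is the endpoint $(q,r)=(\infty,1)$ of a sharp result for (P). Consider the condition

$$
r\ge2\qquad\text{or}\qquad \frac1q+\frac1r\le1. \tag{R}
$$

**Theorem 2.** *Let $q,r\in[1,\infty]$.*

*(a) Suppose* (R) *holds. Every solution of* (P) *of class $(q,r)$ in $\mathbb R^2$ is a shear flow. In a bounded open set satisfying* (H)*, every solution of class $(q,r)$ with the slip condition has $u=0$.*

*(b) Suppose* (R) *fails. For every $\varepsilon>0$ there is a $\mathbb Z^2$-periodic solution of class $(q,r)$ that is not a shear flow and satisfies*

$$
\rho\ge1,\qquad \|\rho-1\|_{L^q((0,1)^2)}<\varepsilon .
$$

*Moreover, every nonempty bounded open set $\Omega$ carries a solution with the slip condition such that $1\le\rho\in L^q(\Omega)$, $\rho|u|^2\in L^r(\Omega)$ and $u\not\equiv0$.*

The new range in (a) is $r<2$. Part (b) shows that Theorem 1(a) fails if the density may differ from $1$ by an arbitrarily small amount in $L^q$, for any $q<\infty$.

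Finally, we describe all local solutions. Let $Q=(-\frac12,\frac12)\times(-\frac18,\frac18)$. For a $1$-Lipschitz function $a:\mathbb R\to\mathbb R$ with $a(0)=0$, put

$$
\Phi(t,s)=(t,\ s+t\,a(s)).
$$

This map is bi-Lipschitz on $(-\frac12,\frac12)^2$, and $\Phi(Q)$ is an open neighbourhood of $0$.

**Theorem 3.** *Assume* (R)*. Let $(\rho,u)$ be a solution of class $(q,r)$ in $\Omega$, and let $x_0\in\Omega$. After a rigid motion taking $x_0$ to $0$ and a dilation, there are $a$ as above and measurable functions $c,f$ such that $\Phi(Q)\subset\Omega$ and, a.e. in $Q$,*

$$
u\circ\Phi=c(s)\,(1,a(s)),\qquad (\rho u)\circ\Phi=\frac{f(s)}{1+ta'(s)}\,(1,a(s)). \tag{1.1}
$$

*Conversely, every pair satisfying* (1.1) *with $\rho,\rho|u|^2\in L^1_{\rm loc}$ solves* (P) *in $\Phi(Q)$. For $\rho\equiv1$, formula* (1.1) *is equivalent to*

$$
u\circ\Phi=f(s)\,(1,a(s)),\qquad fa'=0\ \text{ a.e.} \tag{1.2}
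$$

### Method and credit

As in [15], we write the rotated momentum flux as the Hessian of a convex function and multiply it by functions of the stream function. The latter device comes from planar transport theory [1, 2, 7]. It produces a cubic error term, which is the source of the exponent $3$ in [15].

Our main observation is that convexity bounds this term by the square root of a Hessian determinant; see (3.1). The determinant is bounded in $L^1$ by the planar case of Serre's compensated integrability [14]. We then slice the flow into thin stream tubes to show that the Monge–Ampère measure of the potential vanishes.

Theorem 2(b) uses Faraco's staircase laminates [5], with different growth rates in the two directions. They are iterated in the spirit of [10, 12].

## 2. Preliminaries

We use the following standard facts.

* **(F1)** For a convex function $\varphi$ on an open convex set, $\mu_\varphi(S)=|\partial\varphi(S)|$ is a Radon measure. It equals $\det D^2\varphi\,dx$ if $\varphi\in C^2$. Locally uniform convergence of convex functions implies weak convergence of these measures [8, Ch. 1].
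* **(F2)** A convex function on $B_3$ has Lipschitz constant at most $C\|\varphi\|_{L^1(B_3)}$ on $B_1$. A convex $W^{2,1}_{\rm loc}$ function has, at a.e. point, a second-order Taylor expansion whose Hessian is the weak Hessian [4, §§6.3–6.4].
* **(F3)** If $\psi\in W^{1,1}_{\rm loc}$ and $\int_{B_\tau(x)}|\nabla\psi|\le C\tau^{1+\gamma}$ for some $\gamma\in(0,1]$ and all small $\tau$, locally uniformly in $x$, then $\psi$ has a continuous representative [6, Theorem 7.19].
* **(F4)** The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e. on each level set [4, §4.2].
* **(F5)** If $g\in L^1_{\rm loc}(\mathbb R^2)$, then $\tau^{-1}\int_{B_\tau(z)}|g|\to0$ as $\tau\to0$ for $\mathcal H^1$-a.e. $z$ [4, §2.4].

Given $(\rho,u)$, set

$$
w=\rho u^\perp,\qquad A=\rho\,u^\perp\otimes u^\perp .
$$

System (P) says exactly that $w$ and the rows of $A$ are curl-free. The matrix $A$ is symmetric and positive semidefinite. Hence, on each open disc $B\subset\Omega$,

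$$
w=\nabla\psi,\qquad A=D^2\varphi,
$$

with $\psi\in W^{1,1}_{\rm loc}(B)$ and a convex $\varphi\in W^{2,1}_{\rm loc}(B)$. We call $\psi$ a *stream function* and $\varphi$ a *potential*. Two potentials on $B$ differ by an affine function. Note that

$$
\operatorname{tr}A=\rho|u|^2,\qquad Aw^\perp=0,\qquad \det A=0\quad\text{a.e.}
$$

**Lemma 4.** *If $\varphi\in W^{2,1}(B_{3R})$ is convex, then*

$$
\mu_\varphi(B_R)\le CR^{-2}\Big(\int_{B_{3R}}\Delta\varphi\Big)^2 .
$$

*Proof.* By scaling, take $R=1$. Subtract an affine function so that $\varphi$ and $\nabla\varphi$ have mean zero on $B_3$. Since $|D^2\varphi|\le\Delta\varphi$, Poincaré's inequality gives $\|\varphi\|_{L^1(B_3)}\le C\int_{B_3}\Delta\varphi$. By (F2), $\partial\varphi(B_1)$ lies in a disc of radius $C\int_{B_3}\Delta\varphi$. ∎

## 3. The Monge–Ampère measure vanishes

**Proposition 5.** *Assume* (R)*. Every potential $\varphi$ of a solution of class $(q,r)$ satisfies $\mu_\varphi=0$.*

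*Proof.* Let $\varphi$ and $\psi$ be defined on the disc $B$. A subscript $\varepsilon$ denotes convolution with a standard nonnegative mollifier.

If $r\ge2$, then $\det A_\varepsilon\to\det A=0$ in $L^1_{\rm loc}$, and (F1) gives the result. Suppose therefore that $r<2$. Decreasing $q$, we may assume $1/q+1/r=1$. Then $q\in(2,\infty]$.

**Step 1: $\psi$ is continuous.** The function $\varphi$ is locally Lipschitz. Testing $\Delta\varphi=\rho|u|^2$ with a cutoff gives $\int_{B_\tau(x)}\rho|u|^2\le C\tau$ for small $\tau$, locally uniformly in $x$. Hence

$$
\int_{B_\tau(x)}|\nabla\psi|\le\Big(\int_{B_\tau(x)}\rho\Big)^{1/2}\Big(\int_{B_\tau(x)}\rho|u|^2\Big)^{1/2}\le C\tau^{1+\frac12-\frac1q}.
$$

Since $q>2$, (F3) applies.

**Step 2: for every $g\in C_c^1(\mathbb R)$, the rows of $g(\psi)A$ are curl-free.** Fix a disc $B_R$ such that the closed concentric disc $\overline{B_{3R}}$ lies in $B$. The Cauchy–Schwarz inequality in the convolution integral gives

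$$
(w_\varepsilon\cdot\xi)^2\le\rho_\varepsilon\,(A_\varepsilon\xi\cdot\xi)\qquad\text{for all }\xi\in\mathbb R^2 .
$$

At a given point, let $\lambda_1,\lambda_2\ge0$ be the eigenvalues of $A_\varepsilon$, and let $w_1,w_2$ be the components of $w_\varepsilon$ in an orthonormal eigenbasis. Then $w_i^2\le\rho_\varepsilon\lambda_i$, so

$$
|A_\varepsilon w_\varepsilon^\perp|^2=\lambda_1^2w_2^2+\lambda_2^2w_1^2\le\rho_\varepsilon\,\operatorname{tr}A_\varepsilon\,\det A_\varepsilon . \tag{3.1}
$$

By Lemma 4 applied to $\varphi_\varepsilon$, the integrals $\int_{B_R}\det A_\varepsilon$ stay bounded as $\varepsilon\to0$. Thus, for measurable $S\subset B_R$,

$$
\Big(\int_S|A_\varepsilon w_\varepsilon^\perp|\Big)^2\le\|\rho_\varepsilon\|_{L^q(B_R)}\,\|\operatorname{tr}A_\varepsilon\|_{L^r(S)}\int_{B_R}\det A_\varepsilon\le C\|\operatorname{tr}A_\varepsilon\|_{L^r(S)} .
$$

Since $\operatorname{tr}A_\varepsilon$ converges in $L^r(B_R)$, the functions $A_\varepsilon w_\varepsilon^\perp$ are uniformly integrable along any sequence $\varepsilon\to0$. They converge a.e. to $Aw^\perp=0$. By Vitali's convergence theorem, they converge to $0$ in $L^1(B_R)$.

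Taking the curl row by row, we obtain

$$
\operatorname{curl}\big(g(\psi_\varepsilon)A_\varepsilon\big)=g'(\psi_\varepsilon)\,A_\varepsilon w_\varepsilon^\perp\longrightarrow0\quad\text{in }L^1(B_R).
$$

Also $g(\psi_\varepsilon)A_\varepsilon\to g(\psi)A$ in $L^1(B_R)$. Such discs $B_R$ cover $B$, so the claim follows.

**Step 3: slicing.** With $B_R$ as above, define a finite Borel measure on $\mathbb R$ by

$$
\theta(I)=\int_{B_{3R}\cap\psi^{-1}(I)}\operatorname{tr}A .
$$

We have $A=0$ wherever $w=0$. By (F4), $\theta$ therefore has no atoms.

For $h>0$ and $k\in\mathbb Z$, let

$$
I_k=((k-1)h,(k+1)h),\qquad J_k=((k-2)h,(k+2)h).
$$

Choose $g_k\in C^1_c(J_k)$ with $0\le g_k\le1$ and $g_k=1$ on $I_k$. By Step 2, $g_k(\psi)A=D^2\varphi_k$ for a convex function $\varphi_k$ on $B$.

The sets $O_k=B_R\cap\psi^{-1}(I_k)$ cover $B_R$, and they are open by Step 1. On each component of $O_k$, the function $\varphi-\varphi_k$ is affine. The subdifferential of a convex function is determined locally, so $\mu_\varphi(O_k)=\mu_{\varphi_k}(O_k)$. Lemma 4 now gives

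$$
\mu_\varphi(B_R)\le\sum_k\mu_{\varphi_k}(B_R)\le CR^{-2}\sum_k\theta(J_k)^2\le4CR^{-2}\,\theta(\mathbb R)\,\sup_k\theta(J_k).
$$

Since $\theta$ is finite and has no atoms, the supremum tends to $0$ as $h\to0$. ∎

## 4. Straight streamlines

In Sections 4 and 5, $(\rho,u)$ is a solution of class $(q,r)$ in $\Omega$, and (R) holds.

A *contact set* in a disc $B\subset\Omega$ is a nonempty set of the form $\{\varphi=0\}$, where $\varphi\ge0$ is a potential on $B$. It is convex and relatively closed in $B$. Subtracting supporting affine functions shows that every point of $B$ lies in a contact set. The following argument is classical; compare [3].

**Lemma 6.** *A contact set in $B$ either has nonempty interior or is the intersection of $B$ with a line.*

*Proof.* It suffices to show that $K=\{\varphi=0\}$ has no extreme point. Suppose $x_0\in K$ is extreme, and let $D\subset B$ be a closed disc centred at $x_0$. The convex hull of $K\cap\partial D$ is compact and does not contain $x_0$. Choose an affine function $\ell$ with $\ell(x_0)>0$ and $\ell<0$ on $K\cap\partial D$.

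For small $\delta>0$, the function $\varphi-\delta\ell$ is positive on $\partial D$ and negative at $x_0$. Hence, for all small $\xi$, the function $\varphi-\delta\ell-\xi\cdot x$ attains its minimum over $D$ in the interior. Thus $\partial\varphi(B)$ contains a disc, contradicting Proposition 5. ∎

A *ruling* is a connected component $\sigma$ of the intersection of $\Omega$ with a line, such that $\sigma\cap B$ is a contact set in some disc $B\subset\Omega$.

**Lemma 7.** *Distinct rulings are disjoint. Almost every $x$ with $u(x)\ne0$ lies on a ruling parallel to $u(x)$.*

*Proof.* Let $\sigma$ be a ruling, with $\sigma\cap B=\{\varphi=0\}$ as in the definition. We first show that $\sigma\cap B'$ is a contact set in every disc $B'\subset\Omega$ that meets $\sigma$. Using a finite chain of discs along $\sigma$, we may assume $\sigma\cap B\cap B'\ne\emptyset$.

Choose a potential $\varphi'$ on $B'$ that agrees with $\varphi$ on $B\cap B'$. It is convex and has a local minimum with value $0$, so $\varphi'\ge0$. Its zero set is convex and agrees with $\sigma$ in $B\cap B'$, so it has empty interior. By Lemma 6, it equals $\sigma\cap B'$.

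Suppose that distinct rulings $\sigma_1,\sigma_2$ meet at $y$. They lie on different lines. On a disc about $y$, take nonnegative potentials $\varphi_1,\varphi_2$ vanishing exactly on $\sigma_1,\sigma_2$. The affine function $\varphi_1-\varphi_2$ vanishes at $y$ and does not change sign on either segment. It therefore vanishes on both, and hence identically. This is a contradiction.

Finally, fix a disc $B$. Two contact sets whose interiors meet are defined by the same potential. So only countably many contact sets have nonempty interior, and $A=0$ a.e. on each of them. By Lemma 6, a.e. $x\in B$ with $u(x)\ne0$ lies on a ruling. Let $e$ be its direction. Potentials are affine along the ruling, so (F2) gives, for a.e. such $x$,

$$
0=A(x)e\cdot e=\rho(x)\,(u(x)^\perp\cdot e)^2. \qquad ∎
$$

**Proof of Theorem 1(a) and of the first assertion of Theorem 2(a).** In $\mathbb R^2$, rulings are disjoint lines, so they are parallel. Thus $u=\lambda e$ a.e. for a fixed unit vector $e$. System (P) becomes $\partial_e(\rho\lambda)=\partial_e(\rho\lambda^2)=0$. So $\rho\lambda$ and $\rho\lambda^2$ depend only on $x\cdot e^\perp$. The same holds for $\lambda$, which equals their quotient where $\rho\lambda\neq0$ and vanishes elsewhere. ∎

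**Proof of Theorem 3.** Translate and dilate so that $x_0=0$ and $B_2\subset\Omega$. If $u=0$ a.e. near $0$, dilate further and take $a=c=f=0$.

Otherwise, there are rulings $\sigma_n$ through points tending to $0$. After passing to a subsequence and rotating, their directions converge to $(1,0)$. No ruling crosses the $x_1$-axis transversally in $B_2$, since it would then cross $\sigma_n$ for large $n$.

Consider a ruling that meets $R_0=(-\frac12,\frac12)\times(-\frac14,\frac14)$. By the preceding observation, it lies on a line $x_2=s+ax_1$ with $|a|\le|s|$. Since it meets $R_0$, we have $|s|<\frac12$. The graph of this line over $[-1,1]$ thus lies in $B_2$, and hence in the ruling.

Two distinct such graphs, with parameters $(s,a)$ and $(\bar s,\bar a)$, are disjoint. Therefore $|a-\bar a|\le|s-\bar s|$. So the slope is a $1$-Lipschitz function of $s$. Since $|a|\le|s|$, it extends to a $1$-Lipschitz function $a:\mathbb R\to\mathbb R$ with $a(0)=0$.

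The associated map $\Phi$ satisfies $\Phi(Q)\subset R_0$. Since $\Phi$ is injective on $(-\frac12,\frac12)^2$,

$$
\text{every ruling that meets }\Phi(Q)\text{ does so in a segment }\Phi\big((-\tfrac12,\tfrac12)\times\{s\}\big). \tag{4.1}
$$

Lemma 7 gives $u\circ\Phi=\lambda(t,s)(1,a(s))$ a.e. in $Q$.

Write $\tilde\rho=\rho\circ\Phi$ and $J=\det D\Phi=1+ta'(s)$. Compactly supported Lipschitz functions are admissible test functions in (P), and $\partial_t\Phi=(1,a(s))$. Changing variables shows that (P) in $\Phi(Q)$ is equivalent to

$$
\partial_t(\tilde\rho\lambda J)=0,\qquad\partial_t(\tilde\rho\lambda^2J)=0,\qquad\partial_t(\tilde\rho\lambda^2aJ)=0\quad\text{in }Q.
$$

The first equation says that $\tilde\rho\lambda J=f(s)$. Given this, the second says that $\lambda=c(s)$; recall that $\lambda=0$ where $f=0$. The third follows from the second. This proves (1.1) and the converse.

If $\rho\equiv1$, then (1.1) requires $c(s)(1+ta'(s))=f(s)$ a.e. in $Q$. This means $c=f$ and $fa'=0$. ∎

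**Proof of Theorem 1(c).** In (1.2) we now have $f\ne0$ a.e., so $a$ is constant. Thus $u$ is locally parallel to a fixed line. By connectedness, the line is the same throughout $\Omega$. The equation $\operatorname{div}u=0$ then gives $\partial_eu=0$. ∎

## 5. The boundary value problem

We prove Theorem 1(b) and the second assertion of Theorem 2(a). Assume (H) and the slip condition. There is $\psi\in W^{1,1}_{\rm loc}(\mathbb R^2)$ with $\nabla\psi=\chi_\Omega\rho u^\perp$. It equals a constant $c_i$ on each $G_i$.

In the coordinates of Theorem 3, we have $\partial_t(\psi\circ\Phi)=0$ and $\partial_s(\psi\circ\Phi)=f(s)$. Hence $\psi$ has a representative that is continuous in $\Omega$. By (4.1), it takes a constant value $\psi_\sigma$ on each ruling $\sigma$.

Call $\sigma$ *active* if $\psi_\sigma\neq c_i$ for all $i$. There are at most countably many $c_i$. By (F4) and Lemma 7, a.e. point of $\{u\ne0\}$ lies on an active ruling.

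**Step 1: the set $Z$ of endpoints of active rulings is $\mathcal H^1$-null.** Let $z\in\partial\Omega$ be an endpoint of an active ruling $\sigma$. By (H), it suffices to consider the case $z\in\overline{G_i}$ for some $i$.

Since $G_i$ is connected, every sufficiently small circle about $z$ meets both $G_i$ and $\sigma$. The function $\psi$ is continuous near these intersection points. For a.e. radius, its restriction to the circle belongs to $W^{1,1}$. Thus

$$
\int_{\partial B_\tau(z)}|\nabla\psi|\,d\mathcal H^1\ge|\psi_\sigma-c_i|>0\qquad\text{for a.e. small }\tau .
$$

Integrating in $\tau$ shows that $z$ belongs to the exceptional set in (F5) for $g=|\nabla\psi|$.

**Step 2: few lines can reach $Z$.** Fix coordinates as in Theorem 3, and define $\Phi(t,s)$ by the same formula for all $t\in\mathbb R$. Let $S$ be the set of $s\in(-\frac18,\frac18)$ such that $a'(s)$ exists and, for some $t(s)\in\mathbb R$,

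$$
z(s):=\Phi(t(s),s)\in Z,\qquad t(s)\,a'(s)\ge0 .
$$

We claim that $|S|=0$. We have $S=\bigcup_kS_k$, where $S_k$ consists of those $s\in S$ for which

$$
\big|s-\bar s+t(s)(a(s)-a(\bar s))\big|\ge\tfrac12|s-\bar s|\qquad\text{whenever }|s-\bar s|<1/k .
$$

For $s,\bar s\in S_k$, the expression inside the absolute value on the left equals

$$
z_2(s)-z_2(\bar s)-a(\bar s)\big(z_1(s)-z_1(\bar s)\big).
$$

Since $|a(\bar s)|\le1$, we get $|s-\bar s|\le4|z(s)-z(\bar s)|$ whenever $|s-\bar s|<1/k$. Thus the intersection of $S_k$ with any interval of length less than $1/k$ is a Lipschitz image of a subset of $Z$. It is null by Step 1, which proves the claim.

**Step 3: conclusion.** Cover $\Omega$ by countably many such coordinate neighbourhoods.

Suppose $\Omega$ is bounded. Every ruling that meets $\Phi(Q)$ has one endpoint with $t>0$ and one with $t<0$. If the ruling is active and $a'(s)$ exists, its parameter $s$ therefore lies in $S$. So the active rulings cover a null set, and $u=0$ a.e. This completes the proof of Theorem 2(a).

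Now let $\Omega$ be possibly unbounded, and suppose $\rho\equiv1$. By (1.2), $a'(s)=0$ for a.e. $s$ with $f(s)\ne0$. Step 2 shows that a.e. point of $\{u\ne0\}$ lies on a ruling without endpoints, that is, on a full line contained in $\Omega$. If $\Omega$ contains no line, then $u=0$. In general, these lines are disjoint and hence parallel. So $\chi_\Omega u$ is parallel to a fixed vector. Being divergence-free in $\mathbb R^2$, it is a shear flow. This proves Theorem 1(b). ∎

**Example: (H) cannot be omitted.** Let $F\subset\mathbb R$ be compact and let $\Omega=\mathbb R^2\setminus(\{0\}\times F)$. Then (H) holds exactly when $|F|=0$. The bounded field

$$
u(x)=\chi_F(x_2-|x_1|)\,(1,\operatorname{sign}x_1)
$$

is divergence-free in $\mathbb R^2$, because $u^\perp=\nabla[h(x_2-|x_1|)]$ with $h'=\chi_F$. Near each point of $\Omega$ it agrees with a shear flow, so it solves (E) in $\Omega$. If $|F|>0$, it is not a shear flow. For these domains, (H) is therefore necessary and sufficient for the conclusion of Theorem 1(b).

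## 6. Sharpness: proof of Theorem 2(b)

Assume $r<2$ and $1/q+1/r>1$, so that $q<\infty$. Replacing $q$ by $\max\{q,r\}$ preserves these inequalities and strengthens the conclusion. We may thus assume $q\ge r$. In this section, constants $C$ depend only on $q$ and $r$.

### 6.1. Laminates

Define

$$
\mathcal U=\{(w,A)\in\mathbb R^2\times\operatorname{Sym}(2):A\text{ is positive definite}\},
$$

$$
\Lambda=\{(s\xi,\ t\,\xi\otimes\xi):s,t\in\mathbb R,\ \xi\in\mathbb R^2\}.
$$

The set $\mathcal U$ is open and convex. For a bounded open set $D$, let

$$
\mathcal T(D)=\{(\nabla\psi,D^2\varphi):\psi,\varphi\in C_c^\infty(D)\}.
$$

*Laminates* are defined recursively. Each $\delta_X$ with $X\in\mathcal U$ is a laminate. If $\nu',\nu''$ are laminates whose barycentres differ by a nonzero element of $\Lambda$, then $\lambda\nu'+(1-\lambda)\nu''$ is a laminate for $0<\lambda<1$. Replacing an atom of a laminate by a laminate with that barycentre gives a laminate.

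The next lemma is the usual lamination construction; compare [12].

**Lemma 8.** *Let $\nu$ be a laminate with barycentre $X$, and let $D$ be bounded and open. Let $F:\mathcal U\to\mathbb R^m$ be Borel and locally bounded, and let $\varepsilon>0$. There is $V\in\mathcal T(D)$ such that $X+V$ takes values in $\mathcal U$ and*

$$
\Big|\int_DF(X+V)\,dx-|D|\int F\,d\nu\Big|<\varepsilon .
$$

*Proof.* We use induction on the construction of $\nu$. For a Dirac mass, take $V=0$. Otherwise, write $\nu=\lambda\nu'+(1-\lambda)\nu''$, where the barycentres satisfy $X'-X''=(s\xi,t\xi\otimes\xi)\neq0$.

Choose a smooth $1$-periodic function $h$ with $-\lambda\le h''\le1-\lambda$, such that $h''$ equals $1-\lambda$ and $-\lambda$ on open intervals of lengths close to $\lambda$ and $1-\lambda$, respectively. Choose $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ on an open set of nearly full measure. Put

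$$
\psi=s\,n^{-1}\chi\,h'(n\xi\cdot x),\qquad\varphi=t\,n^{-2}\chi\,h(n\xi\cdot x).
$$

Then

$$
V_0:=(\nabla\psi,D^2\varphi)=\chi\,h''(n\xi\cdot x)\,(X'-X'')+O(1/n),
$$

and the error vanishes in the interior of $\{\chi=1\}$.

For large $n$, the field $X+V_0$ takes values in a fixed compact neighbourhood of the segment $[X',X'']$ in $\mathcal U$. It equals $X'$ and $X''$ on open sets $D'$ and $D''$ whose measures can be made arbitrarily close to $\lambda|D|$ and $(1-\lambda)|D|$. Apply the induction hypothesis to $\nu'$ in $D'$ and to $\nu''$ in $D''$, and add the resulting fields to $V_0$. ∎

### 6.2. The staircase

For $X=(w,A)\in\mathcal U$, define

$$
\varrho(X)=A^{-1}w\cdot w,\qquad W(X)=1+\varrho(X)^q+(\operatorname{tr}A)^r,
$$

$$
\Theta(X)=\big(w,\ A,\ \varrho(X)^q,\ (\operatorname{tr}A)^r\big).
$$

Since $|w|^2\le\varrho(X)\operatorname{tr}A$, we have $|\Theta|\le CW$.

Suppose $w\ne0$. The matrix $A-w\otimes w/\varrho(X)$ is positive semidefinite by the Cauchy–Schwarz inequality, and it annihilates $A^{-1}w$. Hence

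$$
A=\zeta\otimes\zeta+\frac{w\otimes w}{\varrho(X)},\qquad b(X):=|\zeta|^2=\operatorname{tr}A-\frac{|w|^2}{\varrho(X)}, \tag{6.1}
$$

where $\zeta$ and $w$ are linearly independent because $A$ is invertible.

We want to reach $b=0$ and $\varrho\ge1$ in the limit. Accordingly, define the defect

$$
\omega(X)=\begin{cases}W(X)\min\{1,b(X)\}&\text{if }\varrho(X)>1,\\ W(X)&\text{if }\varrho(X)\le1.\end{cases}
$$

It is positive, locally bounded and upper semicontinuous on $\mathcal U$.

**Lemma 9.** *There is $C_0=C_0(q,r)$ such that, for every $X\in\mathcal U$ and $\varepsilon>0$, some laminate $\nu$ with barycentre $X$ satisfies*

$$
\int\omega\,d\nu<\varepsilon,\qquad\int|\Theta-\Theta(X)|\,d\nu\le C_0\,\omega(X).
$$

*Proof.* **Step 1.** We first construct, for every $X\in\mathcal U$, a laminate with barycentre $X$ and

$$
\int\omega\,d\nu<\varepsilon,\qquad\int W\,d\nu\le CW(X). \tag{6.2}
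$$

If $\varrho(X)\le1$, split $X$ in the direction $(e_1,0)\in\Lambda$ into the two points of that line where $\varrho=2$. This increases $W$ by at most a constant factor. So we may assume $\varrho_0:=\varrho(X)>1$.

With $\zeta$ as in (6.1), define for $s,t>0$ and $y\in\mathbb R$

$$
Y(s,t,y)=\Big(y\zeta+tw,\ \ s\,\zeta\otimes\zeta+t\,\frac{w\otimes w}{\varrho_0}\Big)\in\mathcal U .
$$

Then $X=Y(1,1,0)$, and changing any one of the three variables moves $Y$ in a direction in $\Lambda$. Computing in the basis $\zeta,w$ gives

$$
\varrho(Y(s,t,y))=\frac{y^2}{s}+t\varrho_0,\qquad b(Y(s,t,0))=s|\zeta|^2 . \tag{6.3}
$$

Set $\alpha=2^{1/r}$ and $\beta=2^{1/q}\le\alpha$. The assumption $1/q+1/r>1$ says that

$$
\kappa:=\frac2{\alpha\beta}<1 .
$$

Let $Y_k=Y(\alpha^k,\beta^k,0)$. Fix $N\in\mathbb N$ and $\delta\in(0,1)$. Starting from $Y_0=X$, perform the following splittings for $k=0,\dots,N-1$.

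1. Split $Y_k$ into $E_k=Y(\delta,\beta^k,0)$ and $Y(\alpha^{k+1},\beta^k,0)$. The second point receives the fraction $\frac{\alpha^k-\delta}{\alpha^{k+1}-\delta}\le\frac1\alpha$ of the mass.
2. Split $Y(\alpha^{k+1},\beta^k,0)$ into $Y(\alpha^{k+1},\delta,0)$ and $Y_{k+1}$. The second point receives a fraction at most $1/\beta$.
3. Split $Y(\alpha^{k+1},\delta,0)$ equally into $E_k^\pm=Y\big(\alpha^{k+1},\delta,\pm\sqrt{2\alpha^{k+1}}\big)$.

The resulting laminate is supported on $Y_N$ and the points $E_k,E_k^\pm$.

The three points with index $k$ have total mass at most $(\alpha\beta)^{-k}$. Their matrix components have trace at most $\alpha^{k+1}\operatorname{tr}A$. By (6.3),

$$
\varrho(E_k)=\beta^k\varrho_0>1,\qquad\varrho(E_k^\pm)=2+\delta\varrho_0\in(2,3\varrho_0).
$$

Hence $W\le C2^kW(X)$ at these points. Similarly, $Y_N$ has mass at most $(\alpha\beta)^{-N}$, and $W(Y_N)\le2^NW(X)$. Therefore

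$$
\int W\,d\nu\le CW(X)\sum_{k\ge0}\kappa^k\le CW(X).
$$

The contribution of $Y_N$ to $\int\omega\,d\nu$ is at most $\kappa^NW(X)$. Choose $N$ so that this is less than $\varepsilon/2$. As $\delta\to0$, we have $b(E_k)=\delta|\zeta|^2\to0$, and by (6.1),

$$
b(E_k^\pm)\longrightarrow\alpha^{k+1}|\zeta|^2-\frac{2\alpha^{k+1}|\zeta|^2}{2}=0 .
$$

Taking $\delta$ small proves (6.2).

**Step 2.** If $\omega(X)=W(X)$, the lemma follows from (6.2) and $|\Theta|\le CW$. It remains to treat the case $\varrho(X)>1$ and $b:=b(X)<1$, in which $\omega(X)=bW(X)$.

Split $X$ into $X'=Y(\delta,1,0)$ and $X''=Y(1/b,1,0)$. The point $X''$ receives mass at most $b$. Both points have the same $w$ and $\varrho$ as $X$. Their matrix components are $A-(1-\delta)\zeta\otimes\zeta$ and $A+(1/b-1)\zeta\otimes\zeta$. Since $|\zeta|^2=b$, it follows that

$$
\omega(X')\le\delta bW(X),\qquad|\Theta(X')-\Theta(X)|\le CbW(X),\qquad W(X'')\le CW(X).
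$$

Replace $X''$ by a laminate satisfying (6.2) with $\varepsilon/2$ in place of $\varepsilon$. Its contribution to $\int|\Theta-\Theta(X)|\,d\nu$ is at most $CbW(X)$. Taking $\delta$ small completes the proof. ∎

### 6.3. Exact solutions

**Proposition 10.** *Let $D$ be a nonempty bounded open set and let $X_0\in\mathcal U$. There are $\rho\ge1$ and $u$, with $\rho\in L^q(D)$ and $\rho|u|^2\in L^r(D)$, such that*

$$
(\rho u^\perp,\ \rho\,u^\perp\otimes u^\perp)-X_0
$$

*is an $L^1(D)$-limit of fields in $\mathcal T(D)$, and*

$$
\int_D|\rho^q-\varrho(X_0)^q|\le4C_0|D|\,\omega(X_0). \tag{6.4}
$$

*Proof.* Starting from the constant field $X_0$, we construct $\mathcal U$-valued fields $X_n\in X_0+\mathcal T(D)$ with

$$
\int_D\omega(X_n)\le2^{-n}|D|\,\omega(X_0),\qquad\int_D|\Theta(X_{n+1})-\Theta(X_n)|\le2C_0\int_D\omega(X_n). \tag{6.5}
$$

Suppose $X_n$ is given. Its range lies in a compact subset of $\mathcal U$, so $\omega(X_n)$ is bounded. Fix $\varepsilon>0$ and a Lebesgue point $x\in D$ of $\omega(X_n)$.

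By Lemmas 8 and 9, there is $V\in\mathcal T(B_1)$ such that $X_n(x)+V$ takes values in a compact subset of $\mathcal U$ and

$$
\int_{B_1}\omega(X_n(x)+V)<\varepsilon|B_1|,
$$

$$
\int_{B_1}|\Theta(X_n(x)+V)-\Theta(X_n(x))|<2C_0\,\omega(X_n(x))\,|B_1| .
$$

The rescaled field $V_\tau=V((\cdot-x)/\tau)$ belongs to $\mathcal T(B_\tau(x))$. For all small $\tau$, the field $X_n+V_\tau$ takes values in $\mathcal U$ and satisfies

$$
\int_{B_\tau(x)}\omega(X_n+V_\tau)<\varepsilon|B_\tau|,\qquad\int_{B_\tau(x)}|\Theta(X_n+V_\tau)-\Theta(X_n)|<2C_0\int_{B_\tau(x)}\omega(X_n).
$$

The first inequality follows, after rescaling to $B_1$, from the upper semicontinuity and local boundedness of $\omega$ and Fatou's lemma. The second follows from the continuity of $\Theta$ and the choice of $x$.

By Vitali's covering theorem, we can choose finitely many disjoint discs of this kind in $D$ so that the integral of $\omega(X_n)$ over the rest of $D$ is less than $\varepsilon$. Add the corresponding fields $V_\tau$ to $X_n$, and call the result $X_{n+1}$. The second inequality in (6.5) holds, and $\int_D\omega(X_{n+1})\le\varepsilon(|D|+1)$. Taking $\varepsilon$ small completes the induction.

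By (6.5),

$$
\sum_n\|\Theta(X_{n+1})-\Theta(X_n)\|_{L^1(D)}\le4C_0|D|\,\omega(X_0).
$$

So $\Theta(X_n)$ converges in $L^1(D)$ and a.e. Its limit has the form $(w,A,\rho^q,(\operatorname{tr}A)^r)$, where $\rho=\lim_n\varrho(X_n)$. This gives $\rho\in L^q(D)$, $\operatorname{tr}A\in L^r(D)$ and (6.4).

Also by (6.5), $\omega(X_n)\to0$ a.e. Since $W\ge1$, at a.e. point we have $\varrho(X_n)>1$ for large $n$, and $b(X_n)\to0$. Passing to the limit in (6.1) gives

$$
\rho\ge1,\qquad A=\frac{w\otimes w}{\rho}.
$$

Define $u$ by $\rho u^\perp=w$. Then $A=\rho\,u^\perp\otimes u^\perp$. ∎

**Proof of Theorem 2(b).** Fields in $\mathcal T(D)$ have mean zero. Their extensions by zero are curl-free, and so are their periodic extensions when $D=(0,1)^2$. These properties pass to $L^1$-limits.

For the periodic solution, apply Proposition 10 with $D=(0,1)^2$ and

$$
X_0=\big((1+\eta)e_1,\ \operatorname{diag}(1+\eta,\eta)\big),\qquad0<\eta<1 .
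$$

Here $\varrho(X_0)=1+\eta$ and $b(X_0)=\eta$, so $\omega(X_0)\le C\eta$. The periodic extension of $(\rho,u)$ solves (P) in $\mathbb R^2$. By (6.4),

$$
\int_D(\rho-1)^q\le\int_D(\rho^q-1)\le C\eta,
$$

which is less than $\varepsilon^q$ for small $\eta$. The mean of $\rho\,u^\perp\otimes u^\perp$ over $D$ is the invertible matrix $\operatorname{diag}(1+\eta,\eta)$. For a shear flow, this mean has rank at most one. So the solution is not a shear flow.

For the boundary value problem, take $D=\Omega$ and $X_0=(0,\mathrm{Id})$. Then $(\rho,u)$ solves (P) in $\Omega$. The field $\chi_\Omega\rho u^\perp$ is an $L^1(\mathbb R^2)$-limit of gradients, so the slip condition holds. Finally, $\int_\Omega\rho|u|^2=2|\Omega|>0$. ∎

## References

1. G. Alberti, S. Bianchini, G. Crippa, *A uniqueness result for the continuity equation in two dimensions*, J. Eur. Math. Soc. 16 (2014), 201–234.
2. S. Bianchini, N. A. Gusev, *Steady nearly incompressible vector fields in two-dimension: chain rule and renormalization*, Arch. Ration. Mech. Anal. 222 (2016), 451–505.
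3. L. A. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.
4. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
5. D. Faraco, *Milton's conjecture on the regularity of solutions to isotropic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 889–909.
6. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
7. N. A. Gusev, M. V. Korobkov, *The Nelson conjecture and chain rule property*, arXiv:2411.09338.
8. C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.
9. B. Kirchheim, *Rigidity and Geometry of Microstructures*, Habilitation thesis, Leipzig, 2003.
10. B. Kleiner, S. Müller, L. Székelyhidi Jr., X. Xie, *Rigidity of Euclidean product structure: breakdown for low Sobolev exponents*, Commun. Pure Appl. Anal. 23 (2024).
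11. Z. Liu, J. Malý, *A strictly convex Sobolev function with null Hessian minors*, Calc. Var. Partial Differential Equations 55 (2016).
12. S. Müller, V. Šverák, *Convex integration for Lipschitz mappings and counterexamples to regularity*, Ann. of Math. 157 (2003), 715–742.
13. M. R. Pakzad, *On the Sobolev space of isometric immersions*, J. Differential Geom. 66 (2004), 47–69.
14. D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1209–1234.
15. R. Tione, *Rigidity of shear flows of the Euler equations in the plane*, arXiv:2603.03153 (2026).
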